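\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\DeclareMathOperator{\DES}{DES}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\maf}{maf}
\DeclareMathOperator{\fmaj}{fmaj}
\DeclareMathOperator{\fmaf}{fmaf}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ZDer}{ZDer}
\newcommand{\F}{\mathbf F}
\newcommand{\ph}{\mathbf\Phi}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\bu}{{\bullet}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_Q}
\numberwithin{equation}{section}

\title{An invariant for fix-Mahonian bijections on wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

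\begin{document}
\begin{abstract}
Faliharimalala and Zeng proved that $(\fmaf,\exc,\fix)$ and $(\fmaj,\exc,\fix)$ have the same distribution on colored permutations, and that the bijection $\Psi$ of Clarke, Han and Zeng is a product of two transformations of Foata and Han. We give short proofs of their theorems by attaching a multiset of labels to the fixed points. One of the two transformations preserves this multiset, and the other reads it off. The factorization is thereby obtained for any number of colors.
\end{abstract}
\maketitle

\section{Introduction}
Fix $\ell\ge1$ and put $\zeta=e^{2\pi i/\ell}$. We regard the wreath product $G_{\ell,n}=C_\ell\wr S_n$ as the set of words $x_1\cdots x_n$ with $x_i=\zeta^{c_i}|x_i|$, where $0\le c_i<\ell$ and $|x_1|\cdots|x_n|$ is a permutation of $1,\ldots,n$. Clarke, Han and Zeng~\cite{chz} defined recursively a bijection $\Psi$ of $S_n$ which turns the major index into a statistic called \emph{maf}. Later Foata and Han~\cite{fh} found two transformations $\ph$ and $\F$ for which $\F\circ\ph^{-1}$ does the same. Faliharimalala and Zeng~\cite{fz} carried $\Psi$ over to $G_{\ell,n}$, applied it to a colored $q$-analogue of Euler's difference table, and proved that on $S_n$ the two constructions coincide.

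Our aim is to prove the three theorems of \cite{fz} more simply. The hardest of them is the last, for which we know of no proof besides the original one. That proof checks that $\F\circ\ph^{-1}$ obeys the recursion for $\Psi$. To do so it has to follow the effect of a new fixed point on the output of both algorithms, for six types of slots and their subcases. We never compare one algorithm with another. We define a multiset $\Lambda(w)$ by counting descents in a word $w$, show that $\Psi$ and $\F$ each compute $\Lambda$, and observe that a single step of $\ph^{-1}$ changes no label. The same multiset gives the equidistribution directly.

Several ingredients come from earlier work. Reordering the letters so that fixed points are simply shuffled in is an idea of Wachs~\cite{w}, who then applied the shuffle theorem of Garsia and Gessel~\cite{gg}; see \cite{cx,cgh} for an approach by labeled partitions. When all inserted letters are equal, $\Lambda$ is a case of Novick's bijection between shuffles and partitions~\cite{nov}, which iterates the insertion lemma for the major index \cite{gupta,hlr}. Foata and Han proved that $\ph$ respects descent sets, and Ji~\cite{ji} recently used one descent-preserving slide of the same kind to build an involution. What we add is the extension of $\Lambda$ to words with two kinds of inserted letters, its invariance, and the identification of $\Psi$ and $\F$ with it. Only definitions are taken from the papers just cited. The proofs assume nothing beyond standard facts on $q$-binomial coefficients \cite[Ch.~3]{and}.

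\section{Definitions and main results}
Colored letters are ordered as follows: $\zeta^ca<\zeta^{c'}b$ if $c>c'$, or if $c=c'$ and $a<b$. For a word $w=w_1\cdots w_n$ on an ordered alphabet, let $\DES w=\{p: w_p>w_{p+1}\}$ be its set of \emph{descents}, and let $\des w$ and $\maj w$ be their number and their sum. We write $\chi(A)$ for the truth value, $1$ or $0$, of a statement $A$.

Let $\tau=x_1\cdots x_n\in G_{\ell,n}$. The letter $x_i$ is \emph{excedent}, \emph{fixed} or \emph{subexcedent} according as $x_i>i$, $x_i=i$ or $x_i<i$. The letters of the first two kinds are counted by $\exc\tau$ and $\fix\tau$, and $\col\tau=c_1+\cdots+c_n$. Let $\D_{\ell,n}$ be the set of \emph{derangements}, that is, of those $\tau$ with $\fix\tau=0$. If we erase the fixed letters of $\tau$ and renumber the remaining absolute values in increasing order, keeping the colors, we get a derangement $\Der\tau$ with the same $\exc$ and $\col$ as $\tau$.

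Let $\M_k$ be the set of finite multisets with elements in $\{0,\ldots,k\}$. We write $\#J$ and $\|J\|$ for the size and the sum of $J$, and $J+1$ for $J$ with every element raised by one. Unions add multiplicities, and $t^{[a]}$ consists of $a$ copies of $t$. For $\sigma\in\D_{\ell,k}$ and $J=\{j_1\le\cdots\le j_m\}\in\M_k$, let $\langle\sigma,J\rangle$ be the element of $G_{\ell,k+m}$ with derangement part $\sigma$ and fixed points $j_1+1,\ldots,j_m+m$. Each colored permutation has exactly one such expression. Set
\[
\maf\langle\sigma,J\rangle=\maj\sigma+\|J\|,\qquad
\fmaj=\ell\cdot\maj+\col,\qquad \fmaf=\ell\cdot\maf+\col.
\]
These statistics are due to \cite{chz}, \cite{ar} and \cite{fz}, respectively.

\begin{example}
Write $\bar a$ for $\zeta a$. In $G_{2,4}$ we have $\tau=\bar3\,2\,1\,4=\langle\bar2\,1,\{1,2\}\rangle$. Here $\maj\tau=2$, $\maf\tau=3$ and $\col\tau=1$, so $\fmaj\tau=5$ and $\fmaf\tau=7$.
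\end{example}

Throughout, $[n]_q=1+q+\cdots+q^{n-1}$ and
\[
Q=q^\ell,\qquad P_n=[\ell]_q[2\ell]_q\cdots[n\ell]_q,\qquad \pi_k(x)=\prod_{i=0}^{k-1}(x-Q^i).
\]
The following three statements are Theorems 1--3 of \cite{fz}.

\begin{theorem}\label{t1}
On $G_{\ell,n}$ the triples $(\fmaf,\exc,\fix)$ and $(\fmaj,\exc,\fix)$ have the same distribution, and
\begin{equation}\label{gf}
g_n(x):=\sum_{\tau\in G_{\ell,n}}q^{\fmaf\tau}x^{\fix\tau}=P_n\sum_{k=0}^n\frac{\pi_k(x)}{P_k}.
\end{equation}
\end{theorem}

The colored difference table is given by $g_n^n(x)=g_n(x)$ and
\begin{equation}\label{table}
g_n^m(x)=g_n^{m+1}(x)-xQ^{n-m-1}g_{n-1}^m(x)\qquad(0\le m<n).
\end{equation}
Let $G_{\ell,n}^m$ consist of the elements of $G_{\ell,n}$ which fix none of $1,\ldots,n-m$.

\begin{theorem}\label{t2}
If $0\le m\le n$, then
\[
g_n^m(x)=\sum_{k=0}^{n-m}(-x)^k\qb{n-m}{k}Q^{\binom k2}g_{n-k}(x)
=\sum_{\tau\in G_{\ell,n}^m}q^{\fmaf\tau}x^{\fix\tau}.
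\]
\end{theorem}

Let $\ZDer\tau$ be the word having $0$ at each fixed point of $\tau$ and the letters of $\Der\tau$, in their order, at the other positions. The maps $\Psi$, $\ph^{-1}$ and $\F$ are described in Section~\ref{s5}.

\begin{theorem}\label{t3}
On $G_{\ell,n}$ we have $\Psi=\ZDer^{-1}\circ\F\circ\ph^{-1}\circ\ZDer$.
\end{theorem}

\begin{remark}
In \cite{fz} Theorem~\ref{t3} is stated for $\ell=1$. The rules of Foata and Han make sense for colored letters, and our proof is the same for all $\ell$.
\end{remark}

Section~\ref{s3} introduces the labels and proves Theorem~\ref{t1}, and Section~\ref{s4} deduces Theorem~\ref{t2}. In Section~\ref{s5} we obtain Theorem~\ref{t3} from three lemmas, one for each map. They are proved in Section~\ref{s6}.

\section{Proof of Theorem \ref{t1}}\label{s3}
\subsection{The labels}
Let $v=x_1\cdots x_k$ be a word with distinct letters from an ordered alphabet, and put $x_0=-\infty$, $x_{k+1}=+\infty$. An \emph{extension} of $v$ is a word
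\[
w=B_0\,x_1\,B_1\cdots x_k\,B_k,
\]
where each $B_i$ is a weakly increasing word, possibly empty, whose letters do not occur in $v$. We call $x_1,\ldots,x_k$ the \emph{pillars}, and the letters of $B_i$ the \emph{guests of slot $i$}. A descent $p$ of $w$ \emph{lies in slot $i$} if $w_1\cdots w_p$ contains exactly $i$ pillars. These are the descents of the factor $x_iB_ix_{i+1}$. Put
\[
e_i=\des(x_iB_ix_{i+1})-\chi(x_i>x_{i+1}),\qquad
d(p)=\#\{p'\in\DES w: p'\ge p\}.
\]
Inserting a letter into a word raises $\des$ by $0$ or $1$, so
\begin{equation}\label{bounds}
0\le e_i\le |B_i|,
\end{equation}
where $|B_i|$ is the length of $B_i$. \emph{Mark} $e_i$ of the guests of slot $i$, for each $i$. A guest at position $p$ in slot $i$ gets the \emph{label}
\[
d(p)+i\quad\text{if it is marked},\qquad d(p)\quad\text{otherwise}.
\]
Let $\Lambda(w)$ be the multiset of labels. As $d$ is constant along $B_i$, it does not depend on which guests are marked.

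Write each descent $p$ as the number of guests plus the number of pillars in $w_1\cdots w_p$. Summing over the descents gives
\begin{equation}\label{sum}
\maj w=\sum_{w_p\text{ a guest}}d(p)+\sum_{i=0}^k i\bigl(e_i+\chi(x_i>x_{i+1})\bigr)=\|\Lambda(w)\|+\maj v.
\end{equation}

Now let all guests be equal to one letter $c$. For $J\in\M_k$, let $[v,J]_c$ be the extension whose slot $i$ has as many guests as $J$ has copies of $i$. Call a slot \emph{red} if inserting $c$ there raises $\des v$, and \emph{green} otherwise. Thus each occupied red slot has one marked guest, and there are no other marks. Call a slot \emph{live} if it is green or occupied.

\begin{lem}\label{live}
\textup{(a)} For a guest of $[v,J]_c$ at position $p$ in slot $i$, the number $d(p)$ is the number of live slots $j>i$.

\textup{(b)} The map $J\mapsto\Lambda([v,J]_c)$ is a size-preserving bijection of $\M_k$.
\end{lem}

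\begin{proof}
(a) The number of descents in slot $j$ is
\[
\chi(j\text{ is live})+\chi(x_j>c)-\chi(x_{j+1}>c).
\]
Indeed, if $x_j$ and $x_{j+1}$ are on the same side of $c$, the slot is green exactly when $x_j>x_{j+1}$, and it has one descent if it is live and none otherwise. If $x_j<c<x_{j+1}$, it is green and has no descent. If $x_j>c>x_{j+1}$, it is red, and has two descents if occupied and one otherwise. Sum over $j>i$, and add $\chi(c>x_{i+1})$ for the possible descent at the end of $B_i$. Only the count of live slots remains.

(b) By (a), the labels are computed from $J$ and the colors of the slots alone. We show by induction on $k$ that this rule is bijective for every coloring. For $k=0$ all labels are $0$. For $k\ge1$, let slot $k$ have $a$ guests, and let $\Lambda'$ be the result of the rule on slots $0,\ldots,k-1$. Then
\[
\Lambda=\begin{cases}
0^{[a]}\cup(\Lambda'+1)&\text{if slot $k$ is green},\\
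\Lambda'&\text{if it is red and $a=0$},\\
0^{[a-1]}\cup(\Lambda'+1)\cup\{k\}&\text{if it is red and $a\ge1$}.
\end{cases}
\]
For either color, each $\Lambda\in\M_k$ comes from exactly one pair $(a,\Lambda')$ with $a\ge 0$ and $\Lambda'\in\M_{k-1}$. In the red case the two alternatives are distinguished by whether $k\in\Lambda$.
\end{proof}

\subsection{The equidistribution}
Let $\sigma=x_1\cdots x_k\in\D_{\ell,k}$. Following Wachs~\cite{w}, we reorder its letters, together with two new letters $0$ and $\bu$, so that
\begin{equation}\label{order}
0<\text{subexcedent letters}<\bu<\text{excedent letters},
\end{equation}
the old order being kept within each class. Extensions of $\sigma$ are always read in this order. Consecutive pillars compare as they did before, because an excedent letter of $\sigma$ is larger than a subexcedent neighbor in the old order too.

In $\langle\sigma,J\rangle$, two adjacent fixed points form no descent. A non-fixed letter is larger than an adjacent fixed point exactly when it is excedent, that is, when the corresponding letter of $\sigma$ is excedent. Therefore
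\begin{equation}\label{wachs}
\DES\langle\sigma,J\rangle=\DES[\sigma,J]_\bu.
\end{equation}
Define
\[
\Theta\langle\sigma,J\rangle=\bigl\langle\sigma,\Lambda([\sigma,J]_\bu)\bigr\rangle.
\]
By Lemma~\ref{live}(b), $\Theta$ is a bijection of $G_{\ell,n}$. It preserves $\Der$, hence also $\fix$, $\exc$ and $\col$. By \eqref{sum} and \eqref{wachs} we have $\maf\Theta(\tau)=\maj\tau$. This proves the first assertion of Theorem~\ref{t1}.

\subsection{Proof of \eqref{gf}}
Every element of $G_{\ell,n}$ arises once by inserting a letter $c=\zeta^tn$, $0\le t<\ell$, into some $v\in G_{\ell,n-1}$. By \eqref{sum} and Lemma~\ref{live}(b) with $\#J=1$, the $n$ insertions of $c$ raise $\maj$ by $0,\ldots,n-1$ in some order. The generating function of $\fmaj$ is thus multiplied by $[\ell]_q[n]_Q=[n\ell]_q$. With the equidistribution this gives $g_n(1)=P_n$, the formula of \cite{hlr}.

Let $D_k=\sum_{\sigma\in\D_{\ell,k}}q^{\fmaj\sigma}$. The sum of $Q^{\|J\|}$ over all $J\in\M_{n-j}$ of size $j$ is $\qb nj$, so
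\[
g_n(x)=\sum_j\qb nj D_{n-j}\,x^j.
\]
Substitute the classical expansion $x^j=\sum_k\qb jk\pi_k(x)$, which follows by induction from $x\pi_k=\pi_{k+1}+Q^k\pi_k$. We get
\[
g_n(x)=\sum_k\qb nk\pi_k(x)\sum_j\qb{n-k}{j-k}D_{n-j}
=\sum_k\qb nk\pi_k(x)\,g_{n-k}(1).
\]
This is \eqref{gf}, since $\qb nk P_{n-k}=P_n/P_k$. \qed

\section{Proof of Theorem \ref{t2}}\label{s4}
Let $E$ be the shift $g_n\mapsto g_{n-1}$. Induction on $n-m$ in \eqref{table} gives
\[
g_n^m=(1-xE)(1-xQE)\cdots(1-xQ^{n-m-1}E)\,g_n,
\]
and the $q$-binomial theorem yields the first equality.

For the second we argue as in \cite{chz,fz}. An element $\langle\sigma,J\rangle$ of $G_{\ell,n}$ lies in $G_{\ell,n}^m$ exactly when all elements of $J$ are at least $n-m$. So, for $m<n$, it lies in $G_{\ell,n}^{m+1}\setminus G_{\ell,n}^m$ exactly when $\min J=n-m-1$. Removing one copy of this minimum is a bijection onto $G_{\ell,n-1}^m$, and it divides the weight $q^{\fmaf}x^{\fix}$ by $xQ^{n-m-1}$. Hence the sums over $G_{\ell,n}^m$ satisfy \eqref{table}. They equal $g_n(x)$ when $m=n$. \qed

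\section{Proof of Theorem \ref{t3}}\label{s5}
Fix $\sigma\in\D_{\ell,k}$, and note that $\ZDer\langle\sigma,J\rangle=[\sigma,J]_0$.

\subsection{The bijection $\Psi$}
In \cite{chz,fz}, slot $i$ is green or red according as $\des\langle\sigma,\{i\}\rangle-\des\sigma$ is $0$ or $1$. By \eqref{wachs} these are our colors for $c=\bu$. Number the slots $0,1,\ldots,k$, taking first the green ones from right to left and then the red ones from left to right. Let $\nu_i$ be the number given to slot $i$. Then $\Psi\langle\sigma,J\rangle=\langle\sigma,J^*\rangle$, where $\emptyset^*=\emptyset$ and, for $J\neq\emptyset$ with largest element $i$:
\begin{itemize}
\item if $i$ is green and $J=K\cup\{i\}$, then $J^*=K^*\cup\{\nu_i\}$;
\item if $i$ is red and $J=K\cup i^{[a]}$ with $i\notin K$, then
\[
J^*=(\nu_i-i)^{[a-1]}\cup(K^*+1)\cup\{\nu_i\}.
\]
\end{itemize}
This is the recursion of \cite[Section~3]{fz}, with lists of slots written as multisets.

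\begin{lem}\label{lpsi}
We have $J^*=\Lambda([\sigma,J]_\bu)$. In other words, $\Psi=\Theta$.
\end{lem}

\subsection{The transformation $\ph^{-1}$}
On words $[\sigma,J]_0$ with $m$ zeros, $\ph^{-1}$ is the product $\psi_m\circ\cdots\circ\psi_1$ \cite[Section~2]{fh}. The map $\psi_l$ moves the $l$-th zero from the left, according to its neighbors. Only pillars count as subexcedent.
\begin{itemize}
\item[$(1')$] If it has no subexcedent neighbor, it stays.
\item[$(2')$] If its largest subexcedent neighbor is on the left, it jumps over the longest increasing factor of pillars ending with that neighbor.
\item[$(3')$] If its largest subexcedent neighbor is on the right, it jumps over the longest decreasing factor of pillars beginning with that neighbor.
\end{itemize}
(In the wording of \cite{fh} the factor may include one zero at its far end. Jumping over that zero as well produces the same word.)

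\begin{lem}\label{lphi}
We have $\Lambda\bigl(\ph^{-1}([\sigma,J]_0)\bigr)=\Lambda([\sigma,J]_\bu)$.
\end{lem}

\subsection{The transformation $\F$}
Let $w=[v,J]_0$, where the letters of $v$ are distinct and larger than $0$. The word $\F(w)$ has the same last letter as $w$ and is defined as follows \cite[Section~4]{fh}. If $w$ has no descent, then $\F(w)=w$. Otherwise write $w=ub$, where $b$ is a letter and $u$ ends with a pillar $a$ followed by $r\ge0$ zeros. Take $\F(u)$ and
\begin{itemize}
\item[(1)] if $a<b$, leave it unchanged;
\item[(2)] if $a>b$ and $r\ge1$, move its final zero to the front;
\item[(3)] if $a>b$ and $r=0$, exchange each maximal block of zeros with the pillar that follows it.
\end{itemize}
Then append $b$. The result is $\F(w)$.

\begin{lem}\label{lf}
We have $\F(w)=[v,\Lambda(w)]_0$.
\end{lem}

\subsection{The factorization}
The rules for $\psi_l$ and $\F$ compare a pillar only with $0$ or with the pillars next to it in $\sigma$. So they are unaffected by passing to the order \eqref{order}. Lemmas~\ref{lf}, \ref{lphi} and \ref{lpsi} give in turn
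\[
\F\bigl(\ph^{-1}([\sigma,J]_0)\bigr)
=\bigl[\sigma,\Lambda(\ph^{-1}([\sigma,J]_0))\bigr]_0
=\bigl[\sigma,\Lambda([\sigma,J]_\bu)\bigr]_0
=[\sigma,J^*]_0,
\]
which is Theorem~\ref{t3}. \qed

\begin{example}
Take $\sigma=4123$ and $\tau=\langle\sigma,\{1,1,2,4\}\rangle=72315468$. We run $\ph^{-1}$, writing $\bu$ for the zeros not yet treated. The order is $0<1<2<3<\bu<4$. Subscripts are labels and stars are marks.
\[
\begin{array}{lllllllll}
&4&\bu_2&\bu_3^*&1&\bu_3^*&2&3&\bu_0\\
\psi_1,\ \text{case }(1'):\quad&4&0_2&\bu_3^*&1&\bu_3^*&2&3&\bu_0\\
\psi_2,\ \text{case }(3'):&4&0_2&1&0_3^*&\bu_3^*&2&3&\bu_0\\
\psi_3,\ \text{case }(3'):&4&0_2&1&0_3^*&2&0_3^*&3&\bu_0\\
\psi_4,\ \text{case }(2'):&4&0_2&1&0_3^*&2&0_3^*&0_0&3
\end{array}
\]
Every row has descent set $\{1,3,5\}$ and labels $\{0,2,3,3\}$. Accordingly $\F(40102003)=04102003$ and $\Psi(\tau)=\langle\sigma,\{0,2,3,3\}\rangle=18243675$.
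\end{example}

\section{Proofs of the three lemmas}\label{s6}
\subsection{Proof of Lemma \ref{lpsi}}
We check that the labels, as described in Lemma~\ref{live}(a), obey the recursion for $J^*$. Let $i=\max J$, and let $s$ be the number of green slots to the right of $i$. These are the only live slots there.

If $i$ is green, then $\nu_i=s$. A new guest in slot $i$ gets the label $s$ and changes no other label.

If $i$ is red, then $\nu_i$ counts all green slots and the red slots to the left of $i$, so $\nu_i=s+i$. Putting $a$ guests into the empty slot $i$ makes it live, which raises every earlier label by one. One new guest gets the label $s+i$, and the other $a-1$ get $s$. \qed

\subsection{Proof of Lemma \ref{lphi}}
For $0\le l\le m$, let $w^{(l)}$ be the word $\psi_l\cdots\psi_1([\sigma,J]_0)$ with its last $m-l$ zeros replaced by $\bu$. It is an extension of $\sigma$, since $0<\bu$. We have $w^{(0)}=[\sigma,J]_\bu$ and $w^{(m)}=\ph^{-1}([\sigma,J]_0)$, so it suffices to prove that $\Lambda(w^{(l-1)})=\Lambda(w^{(l)})$.

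In this step the leftmost $\bu$ becomes $0$, and possibly jumps over a factor of pillars $u=u_1\cdots u_h$. The largest letter of $u$ is subexcedent, so all its letters lie between $0$ and $\bu$. The guests further left equal $0$, and those further right equal $\bu$. The case conditions and the maximality of $u$ therefore give the following table, in which $y$ and $z$ are the adjacent letters, when they exist.
\[
\begin{array}{c|c|c|c}
&\text{step}&\text{left end}&\text{right end}\\ \hline
(1')&y\,\bu\,z\to y\,0\,z& y=0\text{ or }y>\bu& z\ge\bu\\
(2')&y\,u\,\bu\,z\to y\,0\,u\,z& y=0\text{ or }y>u_1& z\ge\bu\text{ or }z<u_h\\
(3')&y\,\bu\,u\,z\to y\,u\,0\,z& y<u_1\text{ or }y>\bu& z>u_h
\end{array}
\]
In case $(2')$ both $u\,\bu$ and $0\,u$ increase, and in case $(3')$ both $\bu\,u$ and $u\,0$ decrease. By the table, no descent appears or disappears at either end. Hence the two words have the same descent set, and so the same function $d$.

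The other guests keep their positions and slots, and a descent can change slots only if it is one of the $h$ places inside the rewritten factor. Let the moving guest start at position $p$ in slot $i$. In case $(1')$ nothing changes.

In case $(2')$ none of the $h$ places is a descent, so every $e_j$ is unchanged. As slot $i$ loses a guest, \eqref{bounds} for $w^{(l)}$ shows that $e_i<|B_i|$ in $w^{(l-1)}$. We may thus leave the moving guest unmarked and use the same marks in both words. Its label is $d(p)=d(p-h)$ in both.

In case $(3')$ all $h$ places are descents. They lie in slots $i,\ldots,i+h-1$ before the step and in slots $i+1,\ldots,i+h$ after it. So $e_i$ falls by one, $e_{i+h}$ rises by one, and the other $e_j$ are unchanged. By \eqref{bounds} for $w^{(l)}$, we have $e_i\ge1$ in $w^{(l-1)}$. We may thus mark the moving guest and let it carry its mark to slot $i+h$. Its label is $d(p)+i=d(p+h)+(i+h)$ in both words.

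In each case every guest keeps its label. \qed

\subsection{Proof of Lemma \ref{lf}}
If $w$ has no descent, all its zeros lie in slot $0$ and have label $0$, as required. Otherwise let $w=ub$ as in the definition of $\F$, and let $u$ have $j$ pillars. By induction on the length, the slots of the zeros of $\F(u)$ form the multiset $\Lambda(u)$. We compare the effect of $b$ on these slots and on the labels.

In case (1) no descent is created and no mark changes. Slots and labels both stay the same.

In case (2) no descent is created, and the last slot of $u$ has one marked zero, with label $j$. If $b$ is a pillar, then $e_j$ falls to $0$ because $a>b$, so this label becomes $0$. If $b=0$, an unmarked zero with label $0$ is added. Correspondingly, $\F$ moves one zero from slot $j$ to slot $0$, and puts a new zero in slot $j$ if $b=0$.

In case (3) a descent is created to the right of all zeros of $u$, so their labels rise by one. If $b=0$, this new zero is marked and has label $j$. Correspondingly, $\F$ moves each old zero to the next slot, and puts a new zero in slot $j$ if $b=0$. \qed

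\end{document}
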